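# Relative-Error Maps of Local Observables Below the Monte Carlo Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positive stochastic estimators give real-space maps of local spectral operators with a relative error $\epsilon$ at every site. For $N$ orbitals and energy resolution $1/M$ they cost about $NM\epsilon^{-2}$ operations, because each random vector is propagated separately. We show that on a finite-range lattice with arbitrary disorder the vectors can share most of this work. The map of any positive spectral operator, or the local density of states at all energies at once, costs $\tilde O(NM\epsilon^{-(2\omega-4)})$ operations in two dimensions and $\tilde O(NM\epsilon^{-(2\omega-3)})$ in three, where $\omega$ is the matrix multiplication exponent. The latest bound on $\omega$ turns the factor $\epsilon^{-2}$ into $\epsilon^{-1/2-o(1)}$ and $\epsilon^{-3/2-o(1)}$. In two dimensions and at high resolution, the power of $1/\epsilon$ can be made arbitrarily small, so the energy-resolved map is obtained in time almost proportional to its size. The guarantees extend to bond observables such as currents.

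---

Much of the physics of a disordered conductor lies in how its observables vary from site to site. The local density of states (LDoS) distinguishes extended, critical and localized states [1], and bond currents show the paths along which charge flows. These fields can vary over many orders of magnitude within one sample. A simulation must therefore control the *relative* error at each site, and do so at many energies.

Chebyshev expansions apply a spectral function of resolution $1/M$ to a vector in $O(NM)$ operations [2]. Veiga *et al.* [3] used them to map a positive operator $X$ by averaging the squared amplitudes of $\sqrt X$ acting on random vectors. The samples are non-negative, so Markov's inequality bounds their fluctuations relative to the local mean. The same square-root principle appears in stochastic density functional theory [4], in the computation of effective resistances [5] and in numerical linear algebra [6]. Relative accuracy $\epsilon$ takes about $\epsilon^{-2}$ vectors, for a total cost of $NM\epsilon^{-2}$. Variance reduction by deflation [7], conditioning [8] or energy windows [9] helps in favorable cases, but none is known to lower this worst-case cost.

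The deterministic alternative is selected inversion with nested dissection [10,11], which becomes linear in $N$ when restricted to the decay length of the Green's function [12]. In $d$ dimensions, with fast matrix multiplication, it costs $\tilde O(NM^{(d-1)\omega-d})$ per energy. The whole spectrum, or a general operator of resolution $1/M$, needs about $M$ energies. The result is thus a cheap dependence on accuracy at the price of a higher power of $M$.

In this paper we lower the power of $1/\epsilon$ while keeping the linear scaling in both $N$ and $M$. The lattice is cut into boxes whose boundaries carry about as many orbitals as there are random vectors. The box interiors are treated exactly. The boundaries obey a causal Dyson equation, and one run of this equation serves all energies and all vectors through products of dense matrices. To our knowledge, this is the first worst-case improvement of the cost $NM\epsilon^{-2}$ that keeps both linear scalings.

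Two applications follow. The first holds at any accuracy in two and three dimensions, and interpolates between random sampling and selected inversion. The second shows that, in two dimensions and at high resolution, the very estimator of Ref. [3] can be evaluated on many vectors at nearly the cost of one. All results are proved bounds on the number of exact arithmetic operations. No simulations are reported.

***Lattice Observables and Main Results —*** Consider $L^d$ cells, $d=2$ or $3$, with open, periodic or twisted boundaries. Each cell has between one and $n_0$ orbitals, with $n_0$ fixed, and there are $N$ orbitals in total. The Hermitian Hamiltonian $H$ couples only equal or adjacent cells, diagonal neighbors included. Any finite-range model takes this form after enlarging the cell. Energies are scaled so that $\sum_b|H_{ab}|\le 1/2$. Nothing else is assumed about the disorder.

The spectrum lies in $[-1/2,1/2]$, even if some hoppings are deleted. The Chebyshev polynomials of the second kind then satisfy $\|U_n(H)\|\le2$, and for $|z|<1$ we define

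$$
G(z)=(1-2zH+z^2)^{-1}=\sum_{n\ge0}U_n(H)\,z^n. \tag{1}
$$

We evaluate $G$ on grids

$$
z_l=e^{-\lambda-i\theta_l},\qquad \theta_l=2\pi l/K,\qquad 0\le l<K, \tag{2}
$$

and consider two tasks.

**Task A (any positive spectral operator).** Map $X=q(H)q(H)^\dagger$, where $q$ is any polynomial of degree at most $M$ with $|q|\le1$ on $[-1,1]$. In Ref. [3], $q$ is the Chebyshev expansion of $\sqrt X$.

**Task B (LDoS at all energies).** Take $\lambda=1/M$ and $K=8M$. Map $X=G(z_l)G(z_l)^\dagger$ for every $\theta_l\in[\pi/4,3\pi/4]$.

To interpret Task B, put $E_l=\cosh\lambda\cos\theta_l$ and $\eta_l=\sinh\lambda\sin\theta_l$. Then $G(z_l)^{-1}=2z_l(E_l+i\eta_l-H)$, so the LDoS with Lorentzian broadening $\eta_l$ is $\rho_a(E_l)=4\eta_le^{-2\lambda}X_{aa}/\pi$. These energies cover the spectrum, with spacing and broadening of order $1/M$.

A map is *accurate* if, for all orbitals $a,b$ in a common cell,

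$$
|\hat X_{ab}-X_{ab}|\le\epsilon\sqrt{X_{aa}X_{bb}}+\delta. \tag{3}
$$

For $a=b$ this is a relative error, above a floor $\delta$ that plays the role of the Chebyshev truncation error. Bond elements are covered as well. Adjacent cells can be merged in a bounded number of ways so that every bond lies inside some merged cell, much like the site pairings of Ref. [3].

We count arithmetic operations, square roots and Gaussian draws at unit cost. The symbol $\tilde O$ hides powers of the logarithms of $N$, $M$, $1/\epsilon$, $1/\delta$, the number $R$ of random vectors, and $1/p$, where $p$ is the failure probability. Let $\omega>2$ be any exponent such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. Inversion and Cholesky factorization then have the same cost [13].

**Theorem 1.** *Let $\epsilon,\delta,p\in(0,1)$ and $L\ge\epsilon^{-2/(d-1)}$. Tasks A and B can each be solved in*

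$$
\tilde O\!\left(NM\,\epsilon^{-2\left(\omega-\frac{d}{d-1}\right)}\right)
$$

*operations. With probability at least $1-p$, Eq. (3) holds at all cells, and in Task B at all energies, simultaneously. In Task B it holds with $\delta=0$.*

One may take $\omega=2.372$ [14], and a recent preprint allows every $\omega>9/4$ [15]. The costs per orbital, without logarithms, compare as follows.

| Method, for Task A or B | $d=2$ | $d=3$ |
|---|---|---|
| Random vectors with Chebyshev recursion [3] | $M\epsilon^{-2}$ | $M\epsilon^{-2}$ |
| Selected inversion at $M$ energies | $M^{\omega-1}$ | $M^{2\omega-2}$ |
| Theorem 1 | $M\epsilon^{-(2\omega-4)}$ | $M\epsilon^{-(2\omega-3)}$ |
| Theorem 1, $\omega=2.372$ | $M\epsilon^{-0.744}$ | $M\epsilon^{-1.744}$ |
| Theorem 1, $\omega\to9/4$ | $M\epsilon^{-1/2}$ | $M\epsilon^{-3/2}$ |

Theorem 1 improves on both earlier methods throughout $M^{-(d-1)/2}\ll\epsilon\ll1$, and meets selected inversion at the lower end of this range.

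For the second result, let $\alpha\in(0,1]$ be such that products of shapes $(n\times n)(n\times n^\alpha)$ and $(n\times n^\alpha)(n^\alpha\times n)$ cost $n^{2+o(1)}$. The two shapes have the same exponent. One may take $\alpha=0.321$ [14] or $\alpha=0.465$ [15].

**Theorem 2.** *Let $d=2$, let $\Xi$ be any $N\times R$ matrix, and let $L\ge R^{1/\alpha}$.*

*(a) For every polynomial $q$ of degree at most $M$, the product $q(H)\Xi$ can be computed exactly in $\tilde O(NMR^{o(1)}+NR^{3/\alpha})$ operations.*

*(b) For every $\kappa>0$ there is a constant $C_\kappa$ with the following property. The intra-cell elements of $R^{-1}G(z_l)\Xi\Xi^\dagger G(z_l)^\dagger$, at all the energies of Task B, can be computed to within $\delta\|\Xi\|^2$ in $\tilde O(NMR^{\kappa}+NR^{C_\kappa})$ operations.*

***Positive Estimators —*** The statistical input is a standard sharpening of the Markov bound. We allow part of the operator to be known exactly.

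**Lemma 1.** *Let $X_0\succeq0$ be a fixed matrix, and let $\mu_1,\dots,\mu_R$ be independent, identically distributed, circular complex Gaussian vectors of mean zero. Put $\hat X=X_0+R^{-1}\sum_j\mu_j\mu_j^\dagger$, and let $\tilde X$ be its mean. For $0<\epsilon\le1$ and any $a,b$,*

$$
\Pr\left\{|\hat X_{ab}-\tilde X_{ab}|>\epsilon\sqrt{\tilde X_{aa}\tilde X_{bb}}\right\}\le8e^{-R\epsilon^2/12}.
$$

*Proof.* Put $\Delta=\hat X-\tilde X$. For a fixed vector $y$, the variables $|y^\dagger\mu_j|^2$ are exponential, with mean at most $y^\dagger\tilde Xy$. Markov's inequality applied to the exponential of their sum gives $|y^\dagger\Delta y|\le t\,y^\dagger\tilde Xy$, except with probability $2e^{-Rt^2/3}$, for $t\le1/2$.

The claim is trivial if $\tilde X_{aa}\tilde X_{bb}=0$. Otherwise take $t=\epsilon/2$ and the four vectors

$$
y_k=e_a/\sqrt{\tilde X_{aa}}+i^ke_b/\sqrt{\tilde X_{bb}},\qquad k=0,1,2,3.
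$$

They satisfy $\sum_ki^{-k}y_k^\dagger\Delta y_k=4\Delta_{ab}/\sqrt{\tilde X_{aa}\tilde X_{bb}}$ and $\sum_ky_k^\dagger\tilde Xy_k=8$, which gives the claim. ∎

By a union bound, up to $K$ maps are controlled everywhere, with probability $1-p$, by

$$
R=\left\lceil12\,\epsilon^{-2}\ln(8n_0NK/p)\right\rceil \tag{4}
$$

samples. We do not reduce this number. We reduce the cost of each sample.

***Boundary Dyson Equation —*** Cut the sample into $O(N/s^d)$ rectangular boxes of side at most $s\le L$. Let $H^0$ be $H$ without the hoppings that join different boxes or wrap around the sample. Let $G^0$ be the corresponding function (1).

The *boundary* of a box is its outermost layer of cells, and contains at most $r=O(s^{d-1})$ orbitals. Let $\Pi$ be the inclusion of all boundary orbitals. Then $H-H^0=\Pi v\Pi^\dagger$, where $v$ is sparse and $\|v\|\le1/2$. The matrix $g(z)=\Pi^\dagger G^0(z)\Pi$ is block diagonal over the boxes. Iterating $G=G^0+2zG^0(H-H^0)G$ gives

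$$
G=G^0+G^0\,\Pi\,\tau\,\Pi^\dagger G^0,\qquad \tau=2zv\,(1+g\tau). \tag{5}
$$

Equivalently, $\tau=2zv+4z^2v\Pi^\dagger G\Pi v$. Every Taylor coefficient of $\tau(z)$ therefore has norm at most $2$, and Eq. (5) holds throughout $|z|<1$.

Let $\mathsf{MM}(r,R)\ge r^2+rR$ bound the cost of multiplying an $r\times r$ matrix by an $r\times R$ matrix.

**Lemma 2.** *Let $u(z)$ be a series of $R$ boundary vectors. Given the first $T$ Taylor coefficients of $g$ and $u$, the first $T$ coefficients of $t=\tau u$ can be computed in $O(T\log^2T\cdot\mathsf{MM}(r,R))$ operations per box.*

*Proof.* By Eq. (5), $t_0=0$ and

$$
t_n=2v\Big(u_{n-1}+\sum_{j<n}g_{n-1-j}\,t_j\Big). \tag{6}
$$

This is a causal equation with memory, and we solve it by the divide-and-conquer scheme of Ref. [16]. Consider an interval of $T'$ indices whose sums already contain the contributions of all earlier $t_j$. Solve its first half recursively, add the contribution of that half to the sums of the second half, and solve the second half.

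Since $g$ is block diagonal, the middle step is one product of matrix polynomials of degree below $T'$ in each box. By fast Fourier transform (FFT) it costs $O(T'\log T'\cdot\mathsf{MM}(r,R))$. There are $O(\log T)$ levels of recursion. Applying $v$ costs $O(rR)$ per box and index. ∎

This lemma is the source of the saving. For $R\approx r$, a time step costs about $r^\omega$ per box, whereas the ordinary recursion costs $s^dr$.

***Box Interiors —*** The interiors are handled by nested dissection [10,11], in the following form.

**Lemma 3.** *Fix a box, two points $z,z'$ in the open unit disc, and a matrix $C$ on the boundary of the box. In $O(s^{(d-1)\omega})$ operations one can compute $g(z)$ and the intra-cell elements of both $G^0(z)$ and $G^0(z)\Pi C\Pi^\dagger G^0(z')$. The first $T$ Taylor coefficients of $g$ cost $\tilde O(Ts^{(d-1)\omega})$.*

*Proof.* Bisect every side longer than one cell, and continue until single cells remain. Apply Eq. (5) to a box and its children, writing $G',\Pi',g',v',\tau'$ for the decoupled children.

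The matrix $1-2zv'g'$ is invertible, with inverse $1+\tau'g'$. Hence $\tau'=(1-2zv'g')^{-1}2zv'$ can be computed from $g'$. The boundary of the parent lies within those of its children, so $g$ is a submatrix of $g'+g'\tau'g'$. This is the upward pass.

For the downward pass, extend $C$ by zeros to the boundaries of the children. Equation (5) gives

$$
G^0(z)\Pi C\Pi^\dagger G^0(z')=G'(z)\Pi'C'\Pi'^\dagger G'(z'),
$$

where $C'=[1+\tau'g'](z)\;C\;[1+g'\tau'](z')$. Only the diagonal blocks of $C'$, one per child, affect intra-cell elements, so the problem recurses. To obtain $G^0(z)$ itself, use the same recursion with $z'=z$ in the form

$$
G^0+G^0\Pi C\Pi^\dagger G^0=G'+G'\Pi'(\tau'+C')\Pi'^\dagger G',
$$

starting from $C=0$.

Each pass has cost $c(s)\le2^dc(\lceil s/2\rceil)+O(s^{(d-1)\omega})$. This is $O(s^{(d-1)\omega})$ because $(d-1)\omega>d$.

For the Taylor coefficients, run the upward pass on power series modulo $z^T$. Products are computed by FFT. The matrix to be inverted has the identity as its constant term, so Newton iteration applies [17]. ∎

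***Energy Windows —*** Lemma 3 works one energy at a time, while Task A involves an arbitrary polynomial. We connect them by splitting $X$ into positive pieces, each built from a few neighboring grid points. Such splittings are familiar as a means of variance reduction [9].

A *filter bank* of width $J\le K$ is a grid (2) with $\lambda\ge1/K$, together with at most $K$ operators

$$
F_k=\sum_{l\in I_k}a_{kl}\,G(z_l).
$$

We require that $|I_k|\le J$, that each $l$ lie in at most $J$ of the sets $I_k$, that $a_{kl}=O(1)$, and that $\theta_l\in(0,\pi)$ for $l\in I_k$. Task B is already a filter bank, of width one.

**Lemma 4.** *For $q$ as in Task A and $\delta'\in(0,1)$, there is a filter bank with $K=O(Mm^2)$ and $J=O(m^2)$, where $m=O(\log(2M/\delta'))$, such that*

$$
\Big\|\sum_kF_kF_k^\dagger-q(H)q(H)^\dagger\Big\|\le\delta'.
$$

*Its coefficients can be computed in $\tilde O(M)$ operations.*

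*Proof.* We may assume $M\ge70$. For an integer $m\ge3$, set $\lambda=1/(mM)$, $K=m^2M$ and

$$
w(\varphi)=\Big(\frac1M\sum_{j=0}^{M-1}e^{ij\varphi}\Big)^m .
$$

Let $|\varphi|\le\pi$ and $0\le y\le\lambda$. Summing the geometric series bounds the bracket at $\varphi-iy$ by $(1+e)/(2M|\sin(\varphi/2)|)\le6/(M|\varphi|)$. Therefore

$$
|w(\varphi-iy)|\le e^{-m}\quad\text{for }18/M\le|\varphi|\le\pi, \tag{7}
$$

and $|w(\varphi-iy)|\le e$ for all $\varphi$. Since $|w|^2$ has degree below $K$, the sum $c=\sum_{k=0}^{K-1}|w(\varphi-\theta_k)|^2$ does not depend on real $\varphi$. Also $c\ge|w(0)|^2=1$.

For $\theta_k\in[\pi/4,3\pi/4]$ define

$$
f_k(\varphi)=c^{-1/2}\,e^{i(M+2)\varphi}\,q(\cos\varphi)\,\sin\varphi\;w(\varphi-\theta_k)=\sum_{n=1}^{K}\hat f_{kn}\,e^{in\varphi},
$$

and put $P_k=2i\sum_n\hat f_{kn}U_{n-1}$. Then

$$
P_k(\cos\varphi)=\frac{f_k(\varphi)-f_k(-\varphi)}{\sin\varphi}.
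$$

The spectrum corresponds to $\varphi\in[\pi/3,2\pi/3]$. There, Eq. (7) bounds $f_k(-\varphi)$ by $e^{-m}$. Because $18/M<\pi/12$, it also bounds every window omitted from our range of $k$. Thus $\sum_k|P_k|^2=|q|^2+O(Ke^{-m})$ on the spectrum.

Now set $a_{kl}=2i\,z_lf_k(\theta_l-i\lambda)/K$. Equation (1) and discrete orthogonality give

$$
\sum_{l=0}^{K-1}a_{kl}G(z_l)=2i\sum_{n=1}^K\hat f_{kn}\sum_{j\ge0}e^{-j\lambda K}\,U_{n-1+jK}(H).
$$

The term $j=0$ is $P_k(H)$. Since $\lambda K=m$ and $|\hat f_{kn}|\le1$, the remaining terms have norm $O(Ke^{-m})$.

The factor multiplying $w$ in $f_k$ has degree at most $2M+3$ and is bounded by $1$ on the real axis. By the maximum principle it is at most $e$ at $\theta_l-i\lambda$. Hence $a_{kl}=O(1/K)$, and $a_{kl}=O(e^{-m}/K)$ outside

$$
I_k=\{l:\ |\theta_l-\theta_k|<18/M\}.
$$

As $\|G(z_l)\|=O(K)$, dropping those terms changes the sum by $O(Ke^{-m})$. The sets $I_k$ have the required properties with $J=O(m^2)$.

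Altogether the error in $\sum_kF_kF_k^\dagger$ is $O(K^2e^{-m})$, which is at most $\delta'$ for a suitable $m=O(\log(2M/\delta'))$. The coefficients need only the values of two trigonometric polynomials on the grid, which are found by FFT. ∎

***Application 1: Maps at Any Accuracy —*** We now prove Theorem 1. Take the filter bank of the task, $R$ from Eq. (4), and $s=\lceil\epsilon^{-2/(d-1)}\rceil$. Then $K=\tilde O(M)$, $J=\tilde O(1)$ and $R=\tilde O(s^{d-1})$.

*Step 1: moving the noise to the boundaries.* Drawing a random number on every orbital for every filter and sample would already cost $NKR$. We avoid this by conditioning on boundary data, an idea used for Gaussian Markov fields in Ref. [8].

Fix a filter $F=\sum_{l\in I}a_lG(z_l)$, and let $F^0$ be its version for decoupled boxes. Let $Y$ be the matrix obtained by stacking $\Pi^\dagger G^0(z_l)$ for $l\in I$. For independent standard complex Gaussian vectors $\xi,\xi'$ and a small $\nu\in(0,1)$, define

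$$
u=(u_l)_{l\in I}=Y\xi+\nu\xi',\qquad
\phi=F^0\xi+\sum_{l\in I}a_lG^0(z_l)\,\Pi\,\tau(z_l)\,u_l .
$$

By Eq. (5), $\phi=F\xi$ when $\nu=0$. Since $G^0(z_l)$ and $\tau(z_l)$ have norm $O(K)$,

$$
\|\operatorname{Cov}\phi-FF^\dagger\|\le\nu^2K^{O(1)}. \tag{8}
$$

The covariance $\Gamma=YY^\dagger+\nu^2$ of $u$ is positive definite and block diagonal over the boxes. Gaussian conditioning on $u$ gives $\operatorname{Cov}\phi=X_0+\operatorname{Cov}\mu$, where

$$
\begin{aligned}
\mu&=F^0Y^\dagger\Gamma^{-1}u+\sum_{l\in I}a_lG^0(z_l)\,\Pi\,\tau(z_l)\,u_l,\\
X_0&=F^0F^{0\dagger}-F^0Y^\dagger\Gamma^{-1}YF^{0\dagger}\succeq0 .
\end{aligned}\tag{9}
$$

Our estimator for this filter is $\hat X=X_0+R^{-1}\sum_j\mu_j\mu_j^\dagger$. It requires only samples of $u$, which we draw independently for each filter.

*Step 2: drawing the samples.* We have $G^0(z)^\dagger=G^0(\bar z)$, and Eq. (1) gives

$$
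G^0(z)G^0(z')=\frac{z'G^0(z')-zG^0(z)}{(z'-z)(1-zz')}. \tag{10}
$$

We use this with $z=z_l$ and $z'=\bar z_{l'}$. These points lie in opposite half-planes, so the denominator is nonzero.

It follows that $\Gamma$ is determined by the values of $g$ on $Z=\{z_l,\bar z_l:l\in I\}$, which Lemma 3 supplies. In each box we factorize $\Gamma$ and multiply the factor by $R$ Gaussian vectors. This costs $\tilde O(s^{(d-1)\omega})$ per box and filter.

*Step 3: one boundary run for all energies.* We need $\tau(z_l)u_l$ for every filter, every $l$ in that filter, and every sample. For each sample, distribute these vectors among $J$ lists, with at most one vector per grid point in each list. An FFT turns a list into a polynomial $u(z)$ of degree below $K$ that takes the listed values, and the value zero at unused points. Similar frequency encodings are used for seismic sources [18].

Apply Lemma 2 to all $JR$ polynomials together, with the coefficients of $g$ from Lemma 3. Then evaluate the first $T$ terms of $\tau(z)u(z)$ on the grid by FFT. The cost is $\tilde O(Ts^{(d-1)\omega})$ per box.

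To bound the truncation error, let $u^{(n)}$ be the coefficients of $u(z)$. Parseval's identity and the Cauchy–Schwarz inequality give

$$
\sum_{n<K}\|u^{(n)}\|e^{-\lambda n}\le\Big(\sum_l\|u(z_l)\|^2\Big)^{1/2}.
$$

The coefficients of $\tau$ have norm at most $2$. The error at each grid point is therefore at most

$$
O\big(Ke^{-\lambda(T-K)}\big)\Big(\sum_l\|u(z_l)\|^2\Big)^{1/2}. \tag{11}
$$

*Step 4: recovering the map.* We never form the vectors $\mu_j$, which would again cost $NKR$. Let $\Phi$ be the block row $(G^0(z)\Pi)_{z\in Z}$. By Eq. (10), $F^0F^{0\dagger}$ is a linear combination of the $G^0(z)$ with $z\in Z$. Likewise $F^0Y^\dagger=\Phi Q$, where the blocks of $Q$ are known multiples of the identity.

Equation (9) thus reads $\mu_j=\Phi y_j$. Here $y_j$ is $Q\Gamma^{-1}u_j$ plus the vectors of Step 3, multiplied by $a_l$ and placed in the slots $z_l$. Hence

$$
\hat X=F^0F^{0\dagger}+\Phi\,C\,\Phi^\dagger,\qquad
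C=\frac1R\sum_jy_jy_j^\dagger-Q\Gamma^{-1}Q^\dagger .
$$

Only the diagonal block of $C$ belonging to each box is needed, and it has dimension $O(Jr)$. Forming it and making $O(J^2)$ calls to Lemma 3 gives all intra-cell elements. This costs $\tilde O(s^{(d-1)\omega})$ per box and filter.

*Step 5: error and total cost.* Each computed $\mu_j$ is a fixed linear function of the standard Gaussian inputs of sample $j$. The computed samples are therefore independent and Gaussian, and Lemma 1 applies to them.

By Eq. (11) and $\|\Gamma\|\le K^{O(1)}$, this linear function differs from the exact one by at most $K^{O(1)}e^{-\lambda(T-K)}$ in norm. The exact one has norm at most $K^{O(1)}$, because $\operatorname{Cov}\mu\preceq\operatorname{Cov}\phi$. Choose

$$
\nu=\delta'K^{-C_0},\qquad T=K+\lceil C_0\lambda^{-1}\ln(K/\delta')\rceil,
$$

with $C_0$ a large constant. Together with Eq. (8), this puts the mean $\tilde X_k$ of each estimator within $\delta'/K$ of $F_kF_k^\dagger$ in norm. By Eq. (4), the bound of Lemma 1 holds for all filters and cells with probability at least $1-p$.

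In Task A we add the estimators of all filters. Their total mean $\tilde X$ is within $2\delta'$ of $X$ by Lemma 4, and

$$
\sum_k\sqrt{(\tilde X_k)_{aa}(\tilde X_k)_{bb}}\le\sqrt{\tilde X_{aa}\tilde X_{bb}}.
$$

In both tasks $\|X\|\le K^{O(1)}$, so replacing $\tilde X$ by $X$ in the error bound costs at most $K^{O(1)}\sqrt{\delta'}$. Taking $\delta'$ to be a sufficiently high fixed power of $\delta/M$ gives Eq. (3).

In Task B, $\|G(z_l)^{-1}\|\le3$ implies $X_{aa}\ge1/9$. Running the algorithm with accuracy $\epsilon/2$ and floor $\epsilon/18$ therefore removes the floor.

Finally, $K$ and $T$ are $\tilde O(M)$ and there are $O(N/s^d)$ boxes. The total cost is $\tilde O(NMs^{(d-1)\omega-d})$, which is the bound of Theorem 1. ∎

***Application 2: The High-Resolution Limit —*** We now prove Theorem 2. Take $d=2$ and $s=\lceil R^{1/\alpha}\rceil$. The boundaries are now much longer than the number of vectors, and $\mathsf{MM}(r,R)=s^{2+o(1)}$. Lemma 2 then costs only $R^{o(1)}$ per orbital and time step, up to logarithms.

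Treating the interiors energy by energy would lose this gain. We use instead the fact that a box has only $n=O(s^2)$ levels, so its response is a rational function of degree independent of $M$.

In one box, let $H_B$ be the block of $H^0$, and let $\Psi=[\Xi,\Pi]$ be restricted to the box. Let $\chi$ be the characteristic polynomial of $H_B$. Then

$$
G^0(z)\Psi=\mathcal N(z)/\Delta(z),\qquad \Delta(z)=\det(1-2zH_B+z^2).
$$

Here $\Delta(0)=1$, and the matrix polynomial $\mathcal N$ has degree below $2n$.

The polynomial $\chi$, and hence $\Delta$, costs $\tilde O(n^\omega)$ [19], which is $\tilde O(s^5)$ with $\omega\le5/2$. The first $2n$ coefficients of $G^0\Psi$ cost $O(n^2s)=O(s^5)$ by the Chebyshev recursion. Multiplying them by $\Delta$ gives $\mathcal N$. This preparation costs $\tilde O(s^3)$ per orbital.

The boundary rows of $\mathcal N$ have $O(s^2)$ entries. Dividing them by $\Delta$ gives $T$ coefficients of both $g$ and $u=\Pi^\dagger G^0\Xi$ in $\tilde O(Ts^2)$ operations per box. Lemma 2 then gives $T$ coefficients of $t=\tau u$. By Eq. (5), within each box,

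$$
G(z)\Xi=G^0(z)\,\Psi\,\mathcal Y(z),\qquad
\mathcal Y(z)=\begin{pmatrix}1_R\\ t(z)\end{pmatrix}. \tag{12}
$$

*Proof of (a).* Write $q=\sum_{j\le M}c_jU_j$ and take $T=M+1$. Extracting coefficients from Eq. (12) gives

$$
q(H)\Xi=\sum_{i\le M}U_i(H_B)\,\Psi\,W_i,\qquad W_i=\sum_{j\le M-i}c_{i+j}\,\mathcal Y_j .
$$

Each of the $O(s^2)$ entries of the sequence $W_i$ is a scalar correlation and costs $\tilde O(M)$. Convert each entry of $\sum_iU_i(x)W_i$ to the monomial basis and reduce it modulo $\chi$, again in $\tilde O(M)$ operations [17,20]. Call the result $\sum_{i<n}x^iW'_i$. By the Cayley–Hamilton theorem,

$$
q(H)\Xi=\sum_{i<n}H_B^{\,i}\,\Psi\,W_i' .
$$

The upper block of $W_i'$ is a multiple of the identity and $\Pi$ is an inclusion, so $\Psi W_i'$ costs $O(nR)$. Horner's rule evaluates the sum in $O(n^2R)=O(s^5)$ operations. The total per orbital is $\tilde O(Ms^{o(1)}+s^3)$. ∎

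*Proof of (b).* The $j$th coefficient of $t$ has norm $O(j\|\Xi\|)$. Truncating at $T=O(M\log(2M/\delta))$ therefore gives the required accuracy. Evaluate $t$ on the grid by FFT, and form $C_l=\mathcal Y(z_l)\mathcal Y(z_l)^\dagger$ at a cost of $s^{2+o(1)}$ per box and energy. By Eq. (12), the desired element is

$$
\frac{1}{R\,|\Delta(z_l)|^2}\sum_{c,c'}\mathcal N_{ac}(z_l)\,\overline{\mathcal N_{bc'}(z_l)}\;(C_l)_{cc'} .
$$

With $\bar n=s^2$, there are $O(\bar n)$ intra-cell pairs $(a,b)$ and $O(\bar n)$ pairs $(c,c')$. The sum thus applies an $O(\bar n)\times O(\bar n)$ matrix $\mathcal W(\theta_l)$ to the vector $C_l$. The entries of $\mathcal W$ are trigonometric polynomials of degree $O(\bar n)$, computable in $\tilde O(\bar n^3)$ operations in total.

After a length-$K$ FFT in $l$, the map becomes a cyclic convolution with a matrix kernel of length $O(\bar n)$. Cut the sequence into segments of length $\bar n$ and convolve each with the kernel by a zero-padded FFT. All segments share the same kernel. Apart from the FFTs, the work therefore consists of $O(\bar n)$ products of an $O(\bar n)\times O(\bar n)$ matrix by an $O(\bar n)\times\lceil K/\bar n\rceil$ matrix.

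Lotti and Romani [21] proved that for every $\kappa'>0$ there is a $k$ such that an $(\bar n\times\bar n)(\bar n\times\bar n^k)$ product costs $O(\bar n^{k+1+\kappa'})$. Splitting the columns into groups of $\bar n^k$, our products cost

$$
O\big(K\bar n^{1+\kappa'}+\bar n^{k+2+\kappa'}\big)
$$

per box. Since $\bar n=O(R^{2/\alpha})$, the choice $\kappa'=\alpha\kappa/2$ proves the claim. ∎

To obtain maps, take $\Xi$ Gaussian with $R$ from Eq. (4), and apply Lemma 1 with $X_0=0$. With $\alpha=0.465$, part (a) solves Task A with no error floor in

$$
\tilde O\big(NM\epsilon^{-o(1)}+N\epsilon^{-13}\big)
$$

operations. For $\epsilon\ge M^{-1/13}$ this is $\tilde O(NM^{1+o(1)})$, nearly the cost of one Chebyshev run on one vector.

Because $\Xi$ is arbitrary, part (a) can be applied repeatedly with different Hamiltonians. It therefore also covers the time-evolved density matrix $\mathcal U_t\rho_0\mathcal U_t^\dagger$ from which Ref. [3] obtains its current maps. One applies the expansion of $\sqrt{\rho_0}$ and then that of $\mathcal U_t$.

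In part (b), $\|\Xi\|^2\le NR/p$ with probability at least $1-p$, so the truncation error becomes negligible at logarithmic cost. For every $\kappa>0$, Task B is then solved in $\tilde O(NM\epsilon^{-2\kappa})$ operations once $M\ge\epsilon^{-2C_\kappa}$. The output has $\Theta(NM)$ entries. In this regime the cost is optimal up to logarithms and an arbitrarily small power of $1/\epsilon$.

***Conclusions —*** The factor $\epsilon^{-2}$ in the number of samples need not appear in the cost of a relative-error map. For any positive spectral operator, and for the LDoS at all energies, it falls to $\epsilon^{-(2\omega-4)}$ in two dimensions and $\epsilon^{-(2\omega-3)}$ in three. The linear scaling in size and inverse resolution is kept, up to logarithms. The bounds hold for every disorder realization, at all sites simultaneously, and for bond elements as well as densities.

The improvement is asymptotic and rests on fast matrix multiplication. The schoolbook product gives no gain, although Strassen's algorithm [13] already gives $\epsilon^{-1.62}$ in two dimensions. Rounding errors have not been analyzed, and the characteristic polynomials used for Theorem 2 are likely to require extended precision. If only a few Lorentzian energies are needed in two dimensions, selected inversion remains cheaper than the bounds given here.

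***Outlook —*** The boundary equation (6) replaces many sparse matrix-vector products by dense matrix products, which suit present hardware well. A numerical study could show whether this helps at realistic sizes even with ordinary multiplication. On the theoretical side, it is open whether the nearly accuracy-independent cost of Theorem 2 extends to the whole range $\epsilon\ge M^{-1/2}$, and whether the three-dimensional exponent can be lowered further.

---

**References**

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[2] A. Weiße, G. Wellein, A. Alvermann, and H. Fehske, Rev. Mod. Phys. **78**, 275 (2006).

[3] H. P. Veiga, D. R. Pinheiro, J. P. Santos Pires, and J. M. Viana Parente Lopes, *Markov Inequality as a Tool for Linear-Scaling Estimation of Local Observables*, arXiv:2510.21688.

[4] R. Baer, D. Neuhauser, and E. Rabani, Phys. Rev. Lett. **111**, 106402 (2013); Y. Cai and M. Lindsey, arXiv:2504.15816.

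[5] D. A. Spielman and N. Srivastava, SIAM J. Comput. **40**, 1913 (2011).

[6] E. N. Epperly, arXiv:2512.15929, Sec. 17.2, and the work of Mathur, Moka, and Botev cited there.

[7] R. A. Baston and Y. Nakatsukasa, arXiv:2201.10684.

[8] P. Sidén, F. Lindgren, D. Bolin, and M. Villani, arXiv:1705.08656.

[9] M. Chen, R. Baer, D. Neuhauser, and E. Rabani, J. Chem. Phys. **151**, 114116 (2019).

[10] A. George, SIAM J. Numer. Anal. **10**, 345 (1973); R. J. Lipton, D. J. Rose, and R. E. Tarjan, *ibid.* **16**, 346 (1979).

[11] A. M. Erisman and W. F. Tinney, Commun. ACM **18**, 177 (1975); L. Lin, J. Lu, L. Ying, R. Car, and W. E, Commun. Math. Sci. **7**, 755 (2009).

[12] S. Etter, arXiv:2001.06211.

[13] V. Strassen, Numer. Math. **13**, 354 (1969); J. R. Bunch and J. E. Hopcroft, Math. Comp. **28**, 231 (1974).

[14] J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, and R. Zhou, Proc. SODA (2025); V. Vassilevska Williams, Y. Xu, Z. Xu, and R. Zhou, Proc. SODA (2024).

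[15] OpenAI, *An Upper Bound of 9/4 for the Matrix Multiplication Exponent* and *Complex Matrix Multiplication Below 2.258 and Rectangular Bounds*, preprints (2026), github.com/openai/math.

[16] E. Hairer, C. Lubich, and M. Schlichte, SIAM J. Sci. Stat. Comput. **6**, 532 (1985).

[17] J. von zur Gathen and J. Gerhard, *Modern Computer Algebra*, 3rd ed. (Cambridge University Press, 2013), Chaps. 8 and 9.

[18] J. Tromp and E. Bachmann, Geophys. J. Int. **218**, 2019 (2019).

[19] W. Keller-Gehrig, Theor. Comput. Sci. **36**, 309 (1985).

[20] A. Bostan, B. Salvy, and É. Schost, Linear Algebra Appl. **432**, 249 (2010).

[21] G. Lotti and F. Romani, Theor. Comput. Sci. **23**, 171 (1983).
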